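\documentclass[a4paper,10pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\osp}{\mathfrak{osp}_{m|2n}(R,{}^-)}
\newcommand{\sto}{\mathfrak{sto}_{m|2n}(R,{}^-)}
\newcommand{\HD}{{}_{-}\mathrm{HD}_1(R,{}^-)}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\bx}{\mathbf{x}}
\allowdisplaybreaks

\begin{document}
\title{Central extensions of generalized orthosymplectic Lie superalgebras via self-adjoint blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
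\maketitle

\begin{abstract}
Let $(R,{}^-)$ be a unital associative superalgebra with superinvolution over a commutative ring containing $\frac12$. Chang and Wang proved that, for $(m,n)\neq(1,1),(2,1)$, the Steinberg orthosymplectic Lie superalgebra is the universal central extension of $\osp$, and that the kernel is the first $\mathbb{Z}/2\mathbb{Z}$-graded skew-dihedral homology group of $(R,{}^-)$. We give a short, self-contained proof in the same generality. Grouping each symplectic index with its dual turns the twenty-nine families of defining relations into four, one of which is redundant. The kernel is then obtained from one reciprocity identity and a balanced tensor product.
\medskip

\noindent\textit{MSC(2010):} 17B05, 19D55.
\medskip

\noindent\textit{Key words:} Orthosymplectic Lie superalgebra; Universal central extension; Skew-dihedral homology; Peirce decomposition.
\end{abstract}

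\section{Introduction}

The central extensions of a matrix Lie algebra are governed by the homology of its coordinate algebra. The model result is due to Kassel and Loday \cite{KL}, who identified the second homology of $\mathfrak{sl}_n(S)$, $n\geqslant5$, with the cyclic homology group $\mathrm{HC}_1(S)$. This paper gives a simpler proof of the orthosymplectic analogue, which is the main theorem of Chang and Wang \cite{CW}.

Fix a commutative ring $\Bbbk$ containing $\frac12$, positive integers $m,n$, and a unital associative $\Bbbk$-superalgebra $R$ with a superinvolution. Thus $r\mapsto\bar r$ is an even linear map with $\bar{\bar r}=r$ and $\overline{rs}=(-1)^{|r||s|}\bar s\bar r$. Put $|p|=0$ for $1\leqslant p\leqslant m$ and $|p|=1$ for $m<p\leqslant m+2n$. The algebra $A:=\mathrm{M}_{m|2n}(R)$ of square matrices of size $m+2n$ is graded by $|e_{pq}(r)|=|p|+|q|+|r|$. With rows and columns partitioned as $m+n+n$, and with $\rho(r)=(-1)^{|r|}r$, its orthosymplectic superinvolution is
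\begin{equation}\label{eq:star}
\begin{pmatrix}P_{11}&P_{12}&P_{13}\\P_{21}&P_{22}&P_{23}\\P_{31}&P_{32}&P_{33}\end{pmatrix}^{*}
=\begin{pmatrix}
\bar P_{11}^t&-\rho(\bar P_{31})^t&\rho(\bar P_{21})^t\\
\rho(\bar P_{13})^t&\bar P_{33}^t&-\bar P_{23}^t\\
-\rho(\bar P_{12})^t&-\bar P_{32}^t&\bar P_{22}^t\end{pmatrix}.
\end{equation}
The skew elements $K:=\{a\in A\mid a^*=-a\}$ are closed under the supercommutator, and the \emph{generalized orthosymplectic Lie superalgebra} is
$$L=\osp:=[K,K].$$
Chang and Wang define a Steinberg Lie superalgebra $\sto$ with a canonical map $\psi$ to $L$, and they prove the following.
\begin{itemize}
\item If $(m,n)\neq(1,1)$, then $\psi$ is a central extension whose kernel is isomorphic to the skew-dihedral homology group $\HD$ \cite[Theorem 4.7]{CW}.
\item If $(m,n)\neq(1,1),(2,1)$, then $\psi$ is universal, and hence $\mathrm{H}_2(L,\Bbbk)\cong\HD$ \cite[Theorem 5.3 and Corollary 5.4]{CW}.
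\end{itemize}

Several related cases were known earlier. Iohara and Koga \cite{IK1,IK2} treated commutative coordinates. For $R=S\oplus S^{\mathrm{op}}$ with the exchange superinvolution one gets $\mathfrak{sl}_{m|2n}(S)$, which was treated by Chen and Sun \cite{CS}. The ungraded case with $n=0$ is the subject of Gao's paper \cite{Gao} on the Steinberg unitary Lie algebras of Allison and Faulkner \cite{AF}. In full generality, the only proof we know is that of \cite{CW}. It works with six families of generators and twenty-nine families of relations. It rests on more than thirty further identities whose verification is left to the reader \cite[Lemmas 3.3--3.5]{CW}, on separate computations of the kernel relations for $n=1$ and $n\geqslant2$, and on a relation-by-relation check in an arbitrary central extension \cite[Lemma 5.1]{CW}.
\bigskip

Our aim is to prove both statements without those computations. Two changes make this possible. First, we put each symplectic index and its dual into one block (Section~\ref{sec:blocks}). This gives $m+n$ self-adjoint idempotents, and $(m,n)\neq(1,1)$ says exactly that there are at least three of them. The Steinberg superalgebra then has a presentation of unitary type (Section~\ref{sec:sto}). The long root spaces lie inside the diagonal blocks and never need separate treatment. Second, we regard the kernel of $\psi$ as measuring the failure of a bracket to be $R$-balanced (Section~\ref{sec:ce}). A single identity, (\ref{eq:rec}), shows that this failure is a function of two elements of $R$, and the skew-dihedral relations follow formally. Universality is proved in Section~\ref{sec:uce}. The results are Theorems~\ref{thm:ce} and~\ref{thm:uce} and Corollary~\ref{cor:H2}. The separate constructions of \cite[Sections 6 and 7]{CW} for the two excluded pairs are not considered here.

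The outline of the proof is the classical one of \cite{KL,Gao,CW}: split off a diagonal part, detect the kernel by a trace cocycle, and lift the generators. From \cite{CW} we take the cocycle $\alpha$, a variant of the elements $\lambda$, and the use of diagonal elements and of a spare index in the lifting step. Relations (S1)--(S3) below are a block version of those in \cite{AF}. Families of full idempotents have been used in place of matrix units by Voronetsky \cite{V} for Steinberg groups, and by Bezushchak, Kashuba and Zelmanov \cite{BKZ} for Lie rings. Proposition~\ref{prop:gen} is an analogue of \cite[Lemma 1]{BKZ}. No result of these papers is assumed.
\bigskip

\noindent{\bf Notation and conventions:}

A Lie superalgebra is a $\mathbb{Z}/2\mathbb{Z}$-graded $\Bbbk$-algebra satisfying super skew-symmetry and the super Jacobi identity. Homomorphisms are even. Formulas are written for homogeneous elements and extended multilinearly. We put $e_{pq}=e_{pq}(1)$ and
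$$\sigma(a,b):=(-1)^{|a||b|},\qquad\text{so that }\ \sigma(ab,c)=\sigma(a,c)\sigma(b,c).$$
Throughout, $(m,n)\neq(1,1)$, that is, $N:=m+n\geqslant3$.

\section{Blocks in generalized orthosymplectic Lie superalgebras}
\label{sec:blocks}

In this section we record the brackets that we need and find generators of $L$. For $1\leqslant i\leqslant N$, the $i$th \emph{block} of indices is $\{i\}$ if $i\leqslant m$ and $\{i,i+n\}$ if $i>m$. Let $E_i$ be the sum of the $e_{pp}$ with $p$ in the $i$th block, and let $A_{ij}=E_iAE_j$. Then $E_i^*=E_i$, $e_{ij}\in A_{ij}$, and
$$A=\bigoplus_{i,j}A_{ij},\qquad A_{ij}^*=A_{ji},\qquad A_{ij}A_{jk}=A_{ik},\qquad A_{ij}A_{kl}=0\quad(j\neq k).$$
Since $m\geqslant1$, we may identify $(A_{11},*)$ with $(R,{}^-)$.

Put $X(a):=a-a^*$, so that $K=X(A)$. For $u\in K$ we have $[a,u]^*=[a^*,u]$, and therefore
\begin{equation}\label{eq:X}
[X(a),u]=X([a,u]),\qquad a\in A,\ u\in K.
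\end{equation}

\begin{lemma}\label{lem:br}
\begin{enumerate}
\item[(i)] If $i\neq j\neq k$, $a\in A_{ij}$ and $b\in A_{jk}$, then $[X(a),X(b)]=X([a,b])$. This equals $X(ab)$ if $i\neq k$.
\item[(ii)] If $\{i,j\}\cap\{k,l\}=\emptyset$, then $[X(A_{ij}),X(A_{kl})]=0$.
\item[(iii)] For $i>m$, the element $h_i:=X(e_{ii})=e_{ii}-e_{i+n,i+n}$ lies in $L$. It satisfies $h_i^2=E_i$, and $[h_i,X(a)]=X(h_ia)$ for $a\in A_{ij}$, $j\neq i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply (\ref{eq:X}). In (i) we have $b^*\in A_{kj}$, so $[a,b^*]=0$. In (ii) all products vanish. In (iii) we have $ah_i=0$, and (i) gives $[X(e_{i1}),X(e_{1i})]=X(e_{ii}+e_{11})=h_i$.
\end{proof}

Expanding both sides shows that the supercommutator of $A$ satisfies
\begin{equation}\label{eq:comm}
[ab,c]=[a,bc]-\sigma(ab,c)[ca,b].
\end{equation}

\begin{proposition}\label{prop:gen}
The Lie superalgebra $L$ is generated by the modules $X(A_{ij})$, $i\neq j$.
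\end{proposition}
\begin{proof}
These modules lie in $L$, since $X(A_{ij})=[X(A_{ik}),X(A_{kj})]$ for a third index $k$. Conversely, $L\subseteq X([A,A])$ by (\ref{eq:X}). For $j\neq i$ we have $A_{ii}=A_{ij}A_{ji}$, so $[A_{ii},A_{ii}]\subseteq[A_{ij},A_{ji}]$ by (\ref{eq:comm}). Hence $[A,A]\subseteq\sum_{i\neq j}(A_{ij}+[A_{ij},A_{ji}])$. Finally, $X([A_{ij},A_{ji}])=[X(A_{ij}),X(A_{ji})]$ by Lemma~\ref{lem:br}(i).
\end{proof}

\section{Steinberg orthosymplectic Lie superalgebras in block form}
\label{sec:sto}

We now write the Steinberg superalgebra in terms of blocks and decompose it.

\begin{definition}\label{def:sto}
The Lie superalgebra $\fs=\sto$ has generators $\bx(a)$ for $a\in A_{ij}$, $i\neq j$. The map $\bx$ is even and $\Bbbk$-linear on each $A_{ij}$, and the other relations are
\begin{align}
&\bx(a^*)=-\bx(a),\tag{S1}\\
&[\bx(a),\bx(b)]=\bx(ab),&&a\in A_{ij},\ b\in A_{jk},\quad i,j,k\text{ distinct},\tag{S2}\\
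&[\bx(a),\bx(b)]=0,&&a\in A_{ij},\ b\in A_{kl},\quad i,j,k,l\text{ distinct},\tag{S3}\\
&[\bx(e_{pq}(r)),\bx(e_{pq}(s))]=0,&&p,q>m\text{ in different blocks}.\tag{S4}
\end{align}
\end{definition}

The matrices $X(a)$ satisfy (S1)--(S3) by Lemma~\ref{lem:br}. The two matrices arising in (S4) are supported at the positions $(p,q)$ and $(q',p')$, where $\{p,p'\}$ and $\{q,q'\}$ are blocks. These four indices are distinct, so the products of the two matrices vanish. By Proposition~\ref{prop:gen} we get an epimorphism
$$\psi:\fs\rightarrow L,\qquad \bx(a)\mapsto X(a).$$

\begin{remark}
Definition~\ref{def:sto} is \cite[Definition 3.1]{CW} in different notation. For $i,j\leqslant m$ and $k,l\leqslant n$, the generators used there are
\begin{align*}
\mathbf{t}_{ij}(r)&=\bx(e_{ij}(r)),&\mathbf{f}_{ik}(r)&=\bx(e_{i,m+k}(r)),&\mathbf{g}_{ki}(r)&=\bx(e_{m+k,i}(r)),\\
\mathbf{u}_{kl}(r)&=\bx(e_{m+k,m+l}(r)),&\mathbf{v}_{kl}(r)&=\bx(e_{m+k,m+n+l}(r)),&\mathbf{w}_{kl}(r)&=\bx(e_{m+n+k,m+l}(r)),
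\end{align*}
with $i\neq j$ and $k\neq l$. In both presentations the linear relations, (S1) here and (STO00)--(STO02) there, identify the module of generators with $\bigoplus_{1\leqslant i<j\leqslant N}X(A_{ij})$. A summand is parametrized by $\mathbf{t}_{ij}$, or by $\mathbf{f}_{ik},\mathbf{g}_{ki}$, or by $\mathbf{u}_{kl},\mathbf{u}_{lk},\mathbf{v}_{kl},\mathbf{w}_{kl}$. Every other relation, in either presentation, declares the bracket of two generators to be given by their matrix bracket. So it is enough to compare the pairs that are listed.

Up to skew-symmetry and the linear relations, (S2) and (S3) list all pairs taken from two different summands. So do (STO03)--(STO28), as follows.
\begin{center}
\begin{tabular}{ll|ll}
pairs&STO&pairs&STO\\\hline
$\mathbf{t}$ with $\mathbf{t},\mathbf{u},\mathbf{v},\mathbf{w}$&03--05&$\mathbf{t}$ with $\mathbf{f},\mathbf{g}$&15--16\\
$\mathbf{u}$ with $\mathbf{u},\mathbf{v},\mathbf{w}$&06--11&$\mathbf{u},\mathbf{v},\mathbf{w}$ with $\mathbf{f},\mathbf{g}$&17--22\\
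$\mathbf{v},\mathbf{w}$ with $\mathbf{v},\mathbf{w}$&12--14&$\mathbf{f},\mathbf{g}$ with $\mathbf{f},\mathbf{g}$&23--28
\end{tabular}
\end{center}
The only pairs from a single summand in that list are $(\mathbf{u}_{kl},\mathbf{u}_{kl})$ in (STO07) and $(\mathbf{v}_{kl},\mathbf{v}_{kl})$, $(\mathbf{w}_{kl},\mathbf{w}_{kl})$ in (STO12). They make up (S4).
\end{remark}

For $i\neq j$ put $\fs_{ij}:=\bx(A_{ij})$, which equals $\fs_{ji}$ by (S1). Let
$$\fs^0:=\sum_{i<j}[\fs_{ij},\fs_{ij}],\qquad\fs^1:=\sum_{i<j}\fs_{ij}.$$

\begin{proposition}\label{prop:dec}
The Lie superalgebra $\fs$ is perfect, $[\fs^0,\fs^1]\subseteq\fs^1$, and $\fs=\fs^0+\fs^1$.
\end{proposition}
\begin{proof}
By (S2), $[\fs_{ij},\fs_{jk}]=\fs_{ik}$ for distinct $i,j,k$, so $\fs$ is perfect. Let $z\in[\fs_{ij},\fs_{ij}]$. By (S3), $\operatorname{ad}z$ kills $\fs_{kl}$ when $k,l\notin\{i,j\}$. For $k\notin\{i,j\}$, bracketing with $\fs_{ij}$ interchanges $\fs_{ik}$ and $\fs_{kj}$, so $\operatorname{ad}z$ preserves both. It therefore also preserves $[\fs_{ik},\fs_{kj}]=\fs_{ij}$. Thus $[\fs^0,\fs^1]\subseteq\fs^1$. It follows that $\fs^0+\fs^1$ contains the generators and is stable under bracketing with them, so it is all of $\fs$.
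\end{proof}

\section{The central extension of $\osp$ for $(m,n)\neq(1,1)$}
\label{sec:ce}

In this section we show that $\ker\psi$ is central and then compute it.

\begin{proposition}\label{prop:ce}
The map $\psi$ is a central extension, and $\ker\psi\subseteq\fs^0$.
\end{proposition}
\begin{proof}
Let $z=z^0+\sum_{i<j}\bx(a_{ij})$ with $z^0\in\fs^0$ and $a_{ij}\in A_{ij}$. By Lemma~\ref{lem:br}(i), $\psi(z^0)\in\bigoplus_iA_{ii}$, so the $A_{ij}$-component of $\psi(z)$ is $a_{ij}$. Hence $\ker\psi\subseteq\fs^0$ and $\ker\psi\cap\fs^1=0$. Therefore $[\ker\psi,\fs^1]\subseteq\ker\psi\cap\fs^1=0$, and $\fs^1$ generates $\fs$.
\end{proof}

As in \cite[Section 4]{CW}, let $\langle R,R\rangle$ be the $\Bbbk$-module generated by bilinear symbols $\langle r,s\rangle$, subject to
\begin{gather*}
\langle r,s\rangle=\langle\bar r,\bar s\rangle,\qquad\langle r,s\rangle=-\sigma(r,s)\langle s,r\rangle,\\
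\sigma(r,t)\langle rs,t\rangle+\sigma(s,r)\langle st,r\rangle+\sigma(t,s)\langle tr,s\rangle=0.
\end{gather*}
The first $\mathbb{Z}/2\mathbb{Z}$-graded skew-dihedral homology group is
$$\HD:=\Bigl\{\sum\nolimits_\nu\langle r_\nu,s_\nu\rangle\ \Bigm|\ \sum\nolimits_\nu[r_\nu,s_\nu]=\sum\nolimits_\nu\overline{[r_\nu,s_\nu]}\Bigr\}.$$

\begin{proposition}\label{prop:ker}
There is an isomorphism of $\Bbbk$-modules $\ker\psi\cong\HD$.
\end{proposition}

The proof takes two lemmas. Call a bilinear map $\omega$ \emph{skew} if $\omega(a,b)=-\sigma(a,b)\omega(b,a)$. For a skew map, the three-term relation above is equivalent to
\begin{equation}
\omega(ab,c)=\omega(a,bc)-\sigma(ab,c)\,\omega(ca,b).\tag{C}
\end{equation}
Putting $a=1$ in (C) gives $\omega(b,c)+\sigma(b,c)\omega(c,b)=\omega(1,bc)$. Thus, on a unital superalgebra,
\begin{equation}\label{eq:skew}
\text{a bilinear map satisfying (C) is skew if and only if }\omega(1,\cdot)=0.
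\end{equation}

For $a\in A_{ij}$ and $b\in A_{ji}$ with $i\neq j$, put
$$H(a,b):=[\bx(a),\bx(b)].$$
These elements span $\fs^0$, and $\psi(H(a,b))=X([a,b])$. The map $H$ is skew, and $H(a^*,b^*)=H(a,b)$ by (S1). By (S2), the Jacobi identity for $\bx(a),\bx(b),\bx(c)$ says that
\begin{equation}\label{eq:HC}
H\text{ satisfies (C) for }a\in A_{ij},\ b\in A_{jk},\ c\in A_{ki}\text{ with }i,j,k\text{ distinct}.
\end{equation}
For $j\neq1$, $a\in A_{1j}$, $b\in A_{j1}$ and $s\in R=A_{11}$, define
\begin{equation}\label{eq:Delta}
\Delta(a,b,s):=H(a,bs)-\sigma(ab,s)H(sa,b)=\sigma(a,bs)\bigl(H(b,sa)-H(bs,a)\bigr).
\end{equation}
The two expressions agree because $H$ is skew. The first is the value that (C) would assign to $H(ab,s)$. The second measures the failure of $H$ to be $R$-balanced.

\begin{lemma}\label{lem:lambda}
There is a linear map $\lambda:\langle R,R\rangle\rightarrow\fs^0$ such that $\lambda\langle ab,s\rangle=\Delta(a,b,s)$ for all $j,a,b,s$ as above. It satisfies $\psi(\lambda\langle r,s\rangle)=[r,s]-\overline{[r,s]}\in A_{11}$.
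\end{lemma}
\begin{proof}
Let $1,j,k$ be distinct; every $j\neq1$ admits such a $k$. Take $a\in A_{1j}$, $b\in A_{j1}$, $c\in A_{1k}$ and $d\in A_{k1}$. Applying (\ref{eq:HC}) to the triples $(a,bc,d)$ and $(c,da,b)$ gives
\begin{align*}
H(a,bcd)-H(abc,d)&=\sigma(abc,d)H(da,bc)=-\sigma(a,bcd)H(bc,da),\\
H(c,dab)-H(cda,b)&=\sigma(cda,b)H(bc,da)=\sigma(ab,cd)\sigma(a,bcd)H(bc,da).
\end{align*}
Adding $\sigma(ab,cd)$ times the second line to the first, we obtain the reciprocity identity
\begin{equation}\label{eq:rec}
\Delta(a,b,cd)=-\sigma(ab,cd)\,\Delta(c,d,ab).
\end{equation}
Define $\lambda_j(r,s):=\Delta(e_{1j}(r),e_{j1},s)$. For $c=e_{1k}(s)$ and $d=e_{k1}$, identity (\ref{eq:rec}) reads $\Delta(a,b,s)=-\sigma(ab,s)\lambda_k(s,ab)$. The right side depends on $a$ and $b$ only through $ab$. Hence
\begin{equation}\label{eq:jk}
\Delta(a,b,s)=\lambda_j(ab,s),\qquad\lambda_j(r,s)=-\sigma(r,s)\lambda_k(s,r).
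\end{equation}

We now check the relations of $\langle R,R\rangle$. Let $r,s,t\in R$, and write $r=ab$ with $a\in A_{1j}$, $b\in A_{j1}$. The factorizations $rs=a(bs)$ and $tr=(ta)b$ give
\begin{align*}
\lambda_j(rs,t)&=H(a,bst)-\sigma(rs,t)H(ta,bs),\\
\sigma(rs,t)\lambda_j(tr,s)&=\sigma(rs,t)H(ta,bs)-\sigma(r,st)H(sta,b).
\end{align*}
The right sides add up to $\lambda_j(r,st)$, so $\lambda_j$ satisfies (C). By (\ref{eq:Delta}) we have $\lambda_k(s,1)=0$, so $\lambda_j(1,s)=0$ by (\ref{eq:jk}). Thus $\lambda_j$ is skew by (\ref{eq:skew}), and (\ref{eq:jk}) now gives $\lambda_j=\lambda_k$. Next, $\bar r=\sigma(a,b)b^*a^*$ with $b^*\in A_{1j}$ and $a^*\in A_{j1}$, so
\begin{align*}
\lambda_j(\bar r,\bar s)&=\sigma(a,b)\bigl(H(b^*,a^*s^*)-\sigma(ab,s)H(s^*b^*,a^*)\bigr)\\
&=\sigma(a,bs)\bigl(H(b,sa)-H(bs,a)\bigr)=\lambda_j(r,s).
\end{align*}
Hence the common value of the $\lambda_j$ induces the required map $\lambda$. Finally, $\psi(\Delta(a,b,s))=X([ab,s])$ by (\ref{eq:comm}).
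\end{proof}

\begin{lemma}\label{lem:onto}
The kernel of $\psi$ is contained in the image $\Lambda$ of $\lambda$.
\end{lemma}
\begin{proof}
Let $j\neq1$. By (\ref{eq:Delta}) and Lemma~\ref{lem:lambda}, the map $H:A_{j1}\times A_{1j}\rightarrow\fs^0$ is $R$-balanced modulo $\Lambda$. Multiplication of columns by rows is an isomorphism $A_{j1}\otimes_RA_{1j}\rightarrow A_{jj}$. So there is a linear map
$$\tau_j:A_{jj}\rightarrow\fs^0/\Lambda,\qquad\tau_j(ba)=H(b,a)+\Lambda\quad(b\in A_{j1},\ a\in A_{1j}).$$
Since $(ba)^*=\sigma(a,b)a^*b^*$ and $\sigma(a,b)H(a^*,b^*)=-H(b,a)$, we have $\tau_j(c^*)=-\tau_j(c)$ for all $c\in A_{jj}$. As $\frac12\in\Bbbk$, it follows that $\tau_j(c)=0$ whenever $X(c)=0$.

For distinct $1,i,j$ we have $A_{ij}=A_{i1}A_{1j}$, so (\ref{eq:HC}) gives $H(A_{ij},A_{ji})\subseteq H(A_{i1},A_{1i})+H(A_{j1},A_{1j})$. By Proposition~\ref{prop:ce}, any $z\in\ker\psi$ can therefore be written as
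$$z=\sum_{j\neq1}\sum_\nu H(b_{j\nu},a_{j\nu}),\qquad b_{j\nu}\in A_{j1},\ a_{j\nu}\in A_{1j}.$$
Put $c_j=\sum_\nu b_{j\nu}a_{j\nu}$. The $A_{jj}$-component of $\psi(z)$ is $X(c_j)$, so $X(c_j)=0$. Hence $z+\Lambda=\sum_j\tau_j(c_j)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ker}]
By the two lemmas, $\lambda$ maps $\HD$ onto $\ker\psi$. It remains to show that $\lambda$ is injective. Define a bilinear map $\alpha:A\times A\rightarrow\langle R,R\rangle$ by
$$\alpha(e_{pq}(r),e_{qp}(s))=(-1)^{|p|(1+|r|+|s|)}\langle r,s\rangle,$$
and by zero on pairs of matrix units whose positions are not transposes of each other.

We check (C) for $\alpha$ on matrix units. All three terms vanish unless $a=e_{pq}(r)$, $b=e_{qo}(s)$ and $c=e_{op}(t)$. In that case put $\delta=1+|r|+|s|+|t|=1+|a|+|b|+|c|$. Then
$$\sigma(ab,c)=(-1)^{|c|\delta}=(-1)^{(|o|+|p|)\delta}\sigma(rs,t),$$
so (C) for $a,b,c$ is $(-1)^{|p|\delta}$ times (C) for $r,s,t$ in $\langle R,R\rangle$. By (\ref{eq:skew}) we have $\langle1,\cdot\rangle=0$. Hence $\alpha(1,\cdot)=0$, and $\alpha$ is skew. Subtracting $\sigma(a,b)$ times (C) for $(b,a,c)$ from (C) for $(a,b,c)$ now gives
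$$\alpha([a,b],c)=\alpha(a,[b,c])-\sigma(ab,c)\,\alpha([c,a],b).$$
Thus $L\oplus\langle R,R\rangle$ is a Lie superalgebra under $[(u,\xi),(v,\eta)]=([u,v],\alpha(u,v))$.

The elements $(X(a),0)$ satisfy (S1)--(S4), because the two matrices in each of (S2)--(S4) have no nonzero entries in mutually transposed positions. So $\bx(a)\mapsto(X(a),0)$ defines a homomorphism on $\fs$. Let $\pi:\fs\rightarrow\langle R,R\rangle$ be its second component, and take $j=m+1$. By (\ref{eq:star}),
\begin{align*}
\pi\bigl(H(e_{1j}(r),e_{j1}(s))\bigr)
&=\alpha\bigl(e_{1j}(r)+e_{j+n,1}(\rho(\bar r)),\ e_{j1}(s)-e_{1,j+n}(\rho(\bar s))\bigr)\\
&=\langle r,s\rangle+\langle\bar r,\bar s\rangle=2\langle r,s\rangle.
\end{align*}
Therefore $\pi(\lambda\langle r,s\rangle)=2\langle r,s\rangle-2\sigma(r,s)\langle sr,1\rangle=2\langle r,s\rangle$, and $\frac12\pi$ is a left inverse of $\lambda$.
\end{proof}

Propositions~\ref{prop:ce} and~\ref{prop:ker} together give the first half of the main result.

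\begin{theorem}\label{thm:ce}
If $(m,n)\neq(1,1)$, then $\psi:\sto\rightarrow\osp$ is a central extension with kernel isomorphic to $\HD$.\qed
\end{theorem}

\section{The universality of $\sto$}
\label{sec:uce}

Let $\varphi:\mathfrak{E}\rightarrow L$ be a central extension. We shall lift the matrices $X(a)$ to elements of $\mathfrak{E}$ satisfying (S1)--(S4). For $u,v\in L$, let $\{u,v\}\in\mathfrak{E}$ be the bracket of a preimage of $u$ with a preimage of $v$. It does not depend on the preimages, and it is bilinear, even and skew. The Jacobi identity in $\mathfrak{E}$ gives
\begin{equation}\label{eq:J}
\{[u,v],w\}=\{u,[v,w]\}-\sigma(u,v)\{v,[u,w]\}.
\end{equation}
We apply this to the following factorizations, which hold for $a\in A_{ij}$, $i\neq j$, by Lemma~\ref{lem:br}:
\begin{align}
X(a)&=[h_i,X(h_ia)],&&\text{if }i>m,\label{eq:F1}\\
X(a)&=[X(e_{il}),X(e_{li}a)],&&\text{if }i\leqslant m\text{ and }l\notin\{i,j\}.\label{eq:F2}
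\end{align}

\begin{lemma}\label{lem:S34}
Any preimages in $\mathfrak{E}$ of the matrices $X(a)$ satisfy {\rm(S3)} and {\rm(S4)}.
\end{lemma}
\begin{proof}
Let $a\in A_{ij}$ and $b\in A_{kl}$ with $i,j,k,l$ distinct. By skew-symmetry and $X(A_{ij})=X(A_{ji})$, we may assume that $i$ is the largest of the four indices. If $i>m$, factor $X(a)$ by (\ref{eq:F1}). If $i\leqslant m$, then $N$ is a fifth index, and we factor $X(a)$ by (\ref{eq:F2}) with $N$ as the auxiliary index. In either case both factors commute with $X(b)$ by Lemma~\ref{lem:br}(ii). So $\{X(a),X(b)\}=0$ by (\ref{eq:J}).

Let $v,w$ be the two matrices in (S4), and let $p$ lie in the $i$th block. Then $[v,w]=0$, and $\operatorname{ad}h_i$ acts on $v$ and $w$ by the same sign $\epsilon=\pm1$. By (\ref{eq:J}), $0=\{h_i,[v,w]\}=2\epsilon\{v,w\}$.
\end{proof}

\begin{remark}
Propositions~\ref{prop:dec} and~\ref{prop:ce} were proved without using (S4). So (S1)--(S3) alone define a central extension of $L$, and Lemma~\ref{lem:S34} shows that (S4) is redundant.
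\end{remark}

\begin{lemma}\label{lem:S2}
Suppose that $(m,n)\neq(1,1),(2,1)$, and let $i>k$. There is an even linear map $y:A_{ik}\rightarrow\mathfrak{E}$ such that
\begin{equation}\label{eq:y}
\{X(a),X(b)\}=y(ab)\qquad\text{for all }j\notin\{i,k\},\ a\in A_{ij},\ b\in A_{jk}.
\end{equation}
\end{lemma}
\begin{proof}
If $i>m$, put $y(c)=\{h_i,X(h_ic)\}$. Since $h_i$ commutes with $X(b)$, equation (\ref{eq:y}) follows from (\ref{eq:F1}) and (\ref{eq:J}).

If $i\leqslant m$, then $m\geqslant2$, so $N\geqslant4$ by hypothesis. For $l\notin\{i,k\}$ put $y_l(c)=\{X(e_{il}),X(e_{li}c)\}$. Given $j$, there is an index $l\notin\{i,j,k\}$. For every such $l$ the matrix $X(e_{il})$ commutes with $X(b)$, so (\ref{eq:F2}) and (\ref{eq:J}) give $\{X(a),X(b)\}=y_l(ab)$. Taking $a=e_{ij}$ and $b=e_{ji}c$ shows that $y_j=y_l$. Hence all the $y_l$ coincide, and their common value satisfies (\ref{eq:y}).
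\end{proof}

\begin{theorem}\label{thm:uce}
If $(m,n)\neq(1,1),(2,1)$, then $\psi:\sto\rightarrow\osp$ is a universal central extension.
\end{theorem}
\begin{proof}
Given $\varphi$, take $y$ on $A_{ik}$ for $i>k$ from Lemma~\ref{lem:S2}, and define $y(c):=-y(c^*)$ for $c\in A_{ki}$. Then $y$ satisfies (S1). For $j\notin\{i,k\}$, $a\in A_{kj}$ and $b\in A_{ji}$ we have
$$\{X(a),X(b)\}=-\sigma(a,b)\{X(b^*),X(a^*)\}=-\sigma(a,b)\,y(b^*a^*)=-y((ab)^*)=y(ab).$$
So (\ref{eq:y}) holds for all distinct $i,j,k$. Applying $\varphi$ to it and using $A_{ik}=A_{ij}A_{jk}$, we get $\varphi(y(c))=X(c)$ for all $c\in A_{ik}$. Thus (\ref{eq:y}) is relation (S2) for $y$, while (S3) and (S4) hold by Lemma~\ref{lem:S34}. Hence $\bx(a)\mapsto y(a)$ defines a homomorphism $\varphi':\fs\rightarrow\mathfrak{E}$ with $\varphi\circ\varphi'=\psi$.

Two such homomorphisms differ by a map into the center of $\mathfrak{E}$, so they agree on brackets. They are equal because $\fs$ is perfect.
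\end{proof}

The second homology of a perfect Lie superalgebra, with trivial coefficients, is the kernel of its universal central extension (see \cite{Neher}). Theorems~\ref{thm:ce} and~\ref{thm:uce} therefore yield:

\begin{corollary}\label{cor:H2}
If $(m,n)\neq(1,1),(2,1)$, then $\mathrm{H}_2(\osp,\Bbbk)\cong\HD$.\qed
\end{corollary}

\begin{thebibliography}{10}
\bibitem{AF} B. N. Allison and J. R. Faulkner, Nonassociative coefficient algebras for Steinberg unitary Lie algebras, {\it J. Algebra} {\bf161} (1993) 1--19.
\bibitem{BKZ} O. Bezushchak, I. Kashuba and E. Zelmanov, On Lie isomorphisms of rings, arXiv:2502.18903 (2025).
\bibitem{CW} Z. Chang and Y. Wang, Central extensions of generalized orthosymplectic Lie superalgebras, arXiv:1509.00572 (2015).
\bibitem{CS} H. Chen and J. Sun, Universal central extensions of $\mathfrak{sl}_{m|n}$ over $\mathbb{Z}/2\mathbb{Z}$-graded algebras, {\it J. Pure Appl. Algebra} {\bf219} (2015) 4278--4294.
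\bibitem{Gao} Y. Gao, Steinberg unitary Lie algebras and skew-dihedral homology, {\it J. Algebra} {\bf179} (1996) 261--304.
\bibitem{IK1} K. Iohara and Y. Koga, Central extensions of Lie superalgebras, {\it Comment. Math. Helv.} {\bf76} (2001) 110--154.
\bibitem{IK2} K. Iohara and Y. Koga, Second homology of Lie superalgebras, {\it Math. Nachr.} {\bf278} (2005) 1041--1053.
\bibitem{KL} C. Kassel and J.-L. Loday, Extensions centrales d'alg\`ebres de Lie, {\it Ann. Inst. Fourier (Grenoble)} {\bf32} (1982) 119--142.
\bibitem{Neher} E. Neher, An introduction to universal central extensions of Lie superalgebras, in {\it Groups, rings, Lie and Hopf algebras} (St. John's, NF, 2001), Math. Appl. 555, Kluwer, Dordrecht, 2003.
\bibitem{V} E. Voronetsky, Centrality of $\mathrm{K}_2$-functor revisited, arXiv:2004.08551 (2020).
\end{thebibliography}
\end{document}
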